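\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\kk}{\mathbf k}
\newcommand{\vac}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
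\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Ordinary vertex algebras associated with elliptic affine Lie
algebras and with Lie algebras over $\C((t))$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li and Sun identified the restricted modules for an elliptic affine Lie
algebra with the type zero modules for a vertex $\C((z))$-algebra. We
identify them with all the modules for an ordinary affine vertex
algebra, and we do the same for reduced curves of any genus. We then
determine exactly which central extensions of finite-dimensional Lie
algebras over $\C((t))$ can be associated with an ordinary vertex
algebra through generating functions. Finally, we exhibit a current
algebra on a nonreduced curve whose restricted modules are not the
modules for any vertex algebra.
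\end{abstract}

\section{Introduction}

Let $\g$ be a finite-dimensional simple Lie algebra over $\C$. The
elliptic affine Lie algebra $\hat\g_e$ is the universal central
extension of $\g\otimes\C[t,t^{-1},u]/(u^2-t^3+2\beta t^2-t)$, where
$\beta\in\C$. Its center has a basis $\kk,\kk_+,\kk_-$ (see \cite{Br},
\cite{BCF}). After the affine Lie algebra $\hat\g$, it is one of the
simplest Krichever-Novikov current algebras \cite{KN}.

The restricted $\hat\g$-modules of level $\ell$ are the same as the
modules for the affine vertex algebra $V_{\hat\g}(\ell,0)$ (see
\cite{FZ}, \cite{LL}). Li and Sun \cite{LS} sought an analogue for
$\hat\g_e$. Having shown that $\hat\g_e$ has no nontrivial vacuum module,
they turned to vertex $\C((z))$-algebras. To a Lie algebra $\g$ with a
non-degenerate symmetric invariant form and a polynomial $p$ they
attached a Lie algebra $\hat\g_p$, which for the cubic above is
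$\hat\g_e/(\C\kk_++\C\kk_-)$. Their main theorem identifies the
restricted $\hat\g_p$-modules of level $\ell$ with the type zero modules
for a vertex $\C((z))$-algebra $V_{\check\g_p}(\ell,0)$. These are only
the modules satisfying the extra condition $Y(f(z)v,x)=f(x)Y(v,x)$.

In this paper, we study when restricted modules form the \emph{whole}
module category of an \emph{ordinary} vertex algebra. For elliptic affine
Lie algebras they always do. The elements $\kk_\pm$ vanish on every
restricted module, and
\[
\{\text{restricted $\hat\g_e$-modules of level }\ell\}
=\{V_{\hat\g}(\ell/2,0)\text{-modules}\}.
\]
The same holds for $\hat\g_p$ if $p$ has odd order at $0$, and for even
order one takes the tensor square (Corollary \ref{celliptic}). There is
no conflict with \cite{LS}, as the translation operator differentiates in
a uniformizer of the curve and not in $t$. Theorem \ref{tcurves} gives
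the result for reduced curves of any genus and all central characters.

This first step is elementary, and most of the paper concerns how far it
extends. Restricted modules depend only on a completion, which is a
central extension $\hat L$ of a finite-dimensional Lie algebra $L$ over
$\C((t))$. We say that a vertex algebra $V$ \emph{realizes} $\hat L$ if
$V$-modules and restricted $\hat L$-modules are the same thing. The
realization is \emph{linear} if $\hat L$ is topologically spanned by
components of vertex operators, as in the affine case. No grading or
finiteness condition is put on $V$.

Our main result (Theorem \ref{tmain}) has no hypothesis on $L$ or on the
cocycle. It states that $\hat L$ has a linear realization if and only if
\[
\hat L\cong\hat\fa_B\oplus\fz .
\]
Here $\hat\fa_B$ is a central extension of an untwisted loop algebra
$\fa((s))$ by a differential cocycle with constant coefficients, and
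$\fz$ is discrete and abelian. It follows that $V_{\hat\g}(\ell/2,0)$ is
the only vertex algebra linearly realizing $\hat\g_e$ at level $\ell$,
and that twisted affine Lie algebras have no linear realization.

We then drop linearity. If any vertex algebra realizes $L$ with the zero
cocycle, then the graded Lie algebra of the lower central series of $L$
is a loop algebra (Theorem \ref{tany}). For current algebras with
$[\g,\g]\ne[\g,[\g,\g]]$ this gives a necessary and sufficient condition,
which fails for a nonreduced curve of degree four. So the theorem for
reduced curves does not extend to all curves. On the other hand, Example
\ref{enonlinear} shows that linearity cannot simply be deleted from
Theorem \ref{tmain}. We do not know whether a twisted affine Lie algebra
can have a nonlinear realization.

Completion at the punctures is a standard device (see \cite{FB}), and the
statement on central characters in Theorem \ref{tcurves} is close to
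Schlichenmaier's classification of local cocycles \cite{Sc}. Chen, Liao,
Tan and Wang \cite{CLTW} associate many Lie algebras, twisted affine ones
among them, with vertex algebras by using equivariant $\phi$-coordinated
quasi modules in place of modules. Mader, Gannon and Pianzola \cite{MGP}
classify twisted forms of affine vertex algebras over a differential
ring. Our converse results concern a different problem, in which the
vertex algebra is unknown. The idea of recovering a current algebra from
a derivation of its centroid goes back to Block \cite{Bl}, and related
arguments occur in D'Andrea and Kac's theory of finite conformal algebras
\cite{DK}. The centroid we use is a variant of Myasnikov's ring of
scalars of a bilinear map \cite{My}.

The sections are arranged as follows. Section 2 treats reduced curves.
In Section 3 we recognize loop algebras by their derivations. Section 4
classifies linear realizations, and Section 5 deals with arbitrary ones.

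\section{Elliptic affine Lie algebras and affine vertex algebras}

In this section, we fix our conventions and associate current algebras on
reduced curves with affine vertex algebras.

Vertex algebras and their modules are over $\C$ and carry no grading, as
in \cite{LL}. Set $\D v=v_{-2}\vac$. On any module we have
$(\D v)_n=-nv_{n-1}$ and
\begin{equation}\label{ecomm}
[u_m,v_n]=\sum_{j\ge0}\binom mj(u_jv)_{m+n-j},\qquad
(u_jv)_n=\sum_{i=0}^j(-1)^i\binom ji[u_{j-i},v_{n+i}]\quad(j\ge0).
\end{equation}
We shall use two standard facts.

(V1) If $w$ lies in a $V$-module and $v_nw=0$ for all $v\in V$, $n\ge0$,
then $v\mapsto v_{-1}w$ is a module homomorphism (\cite{LL}, Section
4.7).

(V2) Let $R$ be a Lie conformal algebra with a nonzero central element
$\vac$ killed by $\D$. Let $V_R$ be its enveloping vertex algebra with
$\vac$ identified with the vacuum vector. As a vector space,
$V_R=U(R_-)/(\vac_{-1}-1)$, where $R_-=\{v_{-1}\}\cong R$ is the Lie
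algebra of negative modes. A $V_R$-module structure on $W$ is the same as
a linear map $R\to\Hom(W,W((x)))$, $v\mapsto v(x)$, satisfying
$\vac(x)=1$, $(\D v)(x)=\frac{d}{dx}v(x)$ and the first formula in
(\ref{ecomm}) (see \cite{K}, \cite{P}, \cite{DLM}).

A finite-dimensional vector space over a field $F((t))$ has the $t$-adic
topology. A \emph{lattice} is the $F[[t]]$-span of a basis, and a set is
\emph{bounded} if it lies in a lattice. Modules and $\C$ are discrete. A
\emph{loop algebra} is a topological Lie or commutative algebra which is
isomorphic, over $\C$, to $\fa((s))=\fa\otimes\C((s))$ for some
finite-dimensional complex algebra $\fa$. No relation between $s$ and $t$
is required.

Let $L$ be a finite-dimensional Lie algebra over $\C((t))$ and let
$\omega$ be a $\C$-bilinear $2$-cocycle on a dense complex subalgebra
$\mathcal L$. A module for the central extension $\mathcal L\oplus\C\kk$
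is \emph{restricted} if $\kk$ acts as $1$ and each vector is killed by
$\mathcal L\cap\Lambda$ for some lattice $\Lambda$. The level is thus
absorbed in $\omega$.

\begin{lem}\label{ldense}
If a nonzero restricted module exists, then $\omega$ extends uniquely to
a continuous cocycle on $L$, and $\mathcal L\oplus\C\kk$ has the same
restricted modules as $\hat L=L\oplus\C\kk$.
\end{lem}

\begin{proof}
For each vector $w$, the map $a\mapsto\rho(a)w$ extends uniquely to a
continuous map on $L$. The operator $[\rho(a),\rho(b)]-\rho([a,b])$,
applied to any vector, is continuous in each of $a$ and $b$. It is the
scalar $\omega(a,b)$ on $\mathcal L\times\mathcal L$, so it is everywhere
a scalar independent of the module. This scalar is a cocycle by the
Jacobi identity. It vanishes on $\Lambda\times\Lambda$ if
$\Lambda+[\Lambda,\Lambda]$ kills a nonzero vector, so it is jointly
continuous.
\end{proof}

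Now let $\g$ be a complex Lie algebra, of any dimension, with a nonzero
symmetric invariant form $\la\cdot,\cdot\ra$. Let $A$ be a dense unital
subalgebra of $\hat A=\prod_{i=1}^r\C((s_i))$. For example, $A$ may be
the coordinate ring of a reduced affine curve, expanded at $r$ places at
infinity, provided that every component has a place at infinity among the
$r$ and another outside them. Set
\[
\hat\g_A=(\g\otimes A)\oplus\Omega_A/dA,\qquad
[a\otimes f,b\otimes g]=[a,b]\otimes fg+\la a,b\ra\,\overline{g\,df},
\]
with $\Omega_A/dA$ central. For $\g$ finite-dimensional and simple this
is the universal central extension \cite{Kas}. A $\hat\g_A$-module is
\emph{restricted} if $f\mapsto(a\otimes f)w$ is continuous for all $a$
and $w$. It has \emph{level} $(\ell_1,\dots,\ell_r)$ if $\bar\eta$ acts
as $\sum_i\ell_i\Res_i\eta$, where $\Res_i$ is the residue at $s_i=0$.

\begin{thm}\label{tcurves}
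On any restricted $\hat\g_A$-module, the action of $\Omega_A/dA$ factors
through $(\Res_1,\dots,\Res_r)$. The restricted modules of level
$(\ell_1,\dots,\ell_r)$ are exactly the modules for
$V_{\hat\g}(\ell_1,0)\otimes\cdots\otimes V_{\hat\g}(\ell_r,0)$, where
$a\otimes f$ acts as $\sum_{i,n}f_{i,n}\,a^{(i)}(n)$ for
$f=(\sum_nf_{i,n}s_i^n)_i$.
\end{thm}

\begin{proof}
Extend $\rho(a\otimes f)$ to $f\in\hat A$ by continuity. Choose $a,b$
with $\la a,b\ra=1$ and set
\[
\Theta(f,g)=[\rho(a\otimes f),\rho(b\otimes g)]-\rho([a,b]\otimes fg).
\]
On each vector, $\Theta$ is separately continuous, and for $f,g\in A$ it
is the action of $\overline{g\,df}$. Hence the identities
\[
\Theta(f,1)=0,\qquad \Theta(f_1f_2,g)=\Theta(f_1,f_2g)+\Theta(f_2,f_1g)
\]
hold on $\hat A$. The second one gives $\Theta(e,\cdot)=0$ for every
idempotent $e$. Put $s=(s_1,\dots,s_r)$, so that $\hat A=\C^r((s))$. We
get $\Theta(f,g)=\Theta(s,f'g)$, first for Laurent polynomials $f$ and
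then for all $f$. In particular $\Theta(s,f')=0$, so $\Theta(f,g)$ is a
linear function of the residues of $g\,df$. This proves the first
assertion.

At level $(\ell_1,\dots,\ell_r)$, the bracket relations extend from $A$
to $\hat A$ by separate continuity. So a restricted module is the same as
a space with $r$ commuting restricted actions of $\hat\g$, of levels
$\ell_1,\dots,\ell_r$. The affine case (\cite{LL}, Section 6.2), applied
to $\g^{\oplus r}$ with the form $\bigoplus_i\ell_i\la\cdot,\cdot\ra$,
completes the proof.
\end{proof}

\begin{coro}\label{celliptic}
Let $p\ne0$ be a polynomial, with order $d$ at $0$. The restricted
$\hat\g_p$-modules of level $\ell$ are exactly the modules for
$V_{\hat\g}(\ell/2,0)$ if $d$ is odd, and for
$V_{\hat\g}(\ell/2,0)^{\otimes2}$ if $d$ is even. On every restricted
$\hat\g_e$-module we have $\kk_\pm=0$, and those of level $\ell$ are
exactly the $V_{\hat\g}(\ell/2,0)$-modules.
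\end{coro}

\begin{proof}
Take $A=\C[t,t^{-1},u]/(u^2-p)$. The Lie algebra $\hat\g_p$ of \cite{LS}
is $(\g\otimes A)\oplus\C\kk$, with $a^1\otimes t^n=a\otimes ut^n$. The
coefficient of $\la a,b\ra\kk$ in its brackets is $m\delta_{m+n,0}$ for
the pair $(t^m,t^n)$, zero for $(t^m,ut^n)$, and
$\Res_t(\frac12p't^{m+n}+mpt^{m+n-1})$ for $(ut^m,ut^n)$. In each case it
equals $\frac12\Res_t\mathrm{Tr}(g\,df)=\frac12\sum_i\Res_i(g\,df)$.

Write $p=t^dq(t)^2$ with $q\in\C[[t]]$. If $d$ is odd, then
$\hat A=\C((s))$ with $t=s^2$ and $u=s^dq(s^2)$. If $d$ is even, then
$\hat A=\C((t))^2$ with $u=(t^{d/2}q,-t^{d/2}q)$. Our notion of
restricted module agrees with that of \cite{LS}, so Theorem
\ref{tcurves} applies. For $\hat\g_e$ we have $d=1$, and $\kk_\pm$ are
the classes of $t^{-1}u\,dt$ and $t^{-2}u\,dt$, which have zero residue.
\end{proof}

For $p=0$, the algebra $\hat\g_p$ is already the affinization of
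$\g\otimes\C[u]/(u^2)$ with a degenerate form. So an ordinary vertex
algebra is available in every case considered in \cite{LS}.

\section{Loop algebras and their derivations}

In this section, we show that a derivation resembling the translation
operator of a vertex algebra forces a loop algebra structure.

Let $F$ be an algebraically closed field containing $\C$, with a
$\C$-linear derivation $\partial$, and set $E=F((t))$. Section 4 needs
only $F=\C$, $\partial=0$, while Section 5 needs the general case.

\begin{de}
A \emph{$\partial$-operator} on a finite-dimensional $E$-space $X$ is a
continuous additive map $\delta$ with $[\delta,c]=\partial c$ for
$c\in F$. A \emph{chain} is a sequence $(u_n)_{n\ge0}$ in $X$ such that
$u_n\to0$ and $\delta u_n=-nu_{n-1}$. We write $X_+$ for the closed
$F$-span of the terms of all chains. It is $\delta$-stable.
\end{de}

For $c\in F$ set $\tilde c=\sum_{j\ge0}(\partial^jc)s^j/j!\in F[[s]]$.
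These elements form a field $\tilde F$, and $F[[s]]=\tilde F[[s]]$.

\begin{lem}\label{lflat}
Let $\delta$ be a $\partial$-operator on a finite-dimensional
$F((s))$-space $M$, with $[\delta,s]=-1$. Suppose that $M_0$ is a bounded
open $\delta$-stable $F$-subspace. Then $M^\delta=\ker\delta$ is a
finite-dimensional $\tilde F$-space, $M=M^\delta((s))$,
$\delta=-d/ds$ and $M_0=M^\delta[[s]]$. In particular $\delta M_0=M_0$.
\end{lem}

\begin{proof}
The operator $\delta$ commutes with $\tilde F$, and $\Lambda=F[[s]]M_0$
is a $\delta$-stable lattice. For $a\in\Lambda$, the element
$\sum_js^j\delta^ja/j!$ is killed by $\delta$ and is congruent to $a$
modulo $s\Lambda$. So $\Lambda$ has a basis killed by $\delta$. Finally
$M_0\supset s^N\Lambda$ for some $N$, whence
$M_0\supset\delta^N(s^N\Lambda)=\Lambda$.
\end{proof}

\begin{prop}\label{pcoordinate}
Let $\Gamma$ be a finite-dimensional commutative $E$-algebra acting
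faithfully on a finite-dimensional $E$-space $X$. Let $\delta$ be a
$\partial$-operator on $X$ such that $[\delta,\Gamma]\subset\Gamma$ and
$X_+$ is open. Then $X_+$ is bounded, and there is $s\in\Gamma$ with
$[\delta,s]=-1$ whose image in each residue field of $\Gamma$ is a
uniformizer.
\end{prop}

\begin{proof}
The map $\xi=[\delta,\cdot]$ is a continuous derivation of $\Gamma$. It
kills idempotents, so we may assume that $\Gamma$ is local, with maximal
ideal $\fn$. In characteristic zero a derivation preserves the
nilradical. Hence $\xi$ acts on $E'=\Gamma/\fn=F((\tau))$, where it has
the form $\partial+f\,d/d\tau$ with $\partial$ acting on coefficients.

Consider $X$ as a module for $\Gamma$ and $\delta$. It has finite length,
and $\fn$ kills every simple subquotient $Q$. If $Q$ has a nonzero chain,
then the first nonzero term is killed by $\delta$, so
$(Q,\delta)\cong(E',\xi)$. This applies to any simple quotient of $X$,
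because $X_+$ is open. It follows that $E'_+$ is open in $E'$.

Suppose that $\val f\ge1$. Then $\xi$ preserves each $\tau^NF[[\tau]]$.
A chain eventually lies in this subspace, and so lies in it entirely.
Thus all chains vanish, a contradiction. Therefore $e=1-\val f\ge1$, and
$\xi$ lowers every nonzero valuation by exactly $e$. By successive
approximation there is $\bar s\in E'$ of valuation $e$ with
$\xi\bar s=-1$. Form $\tilde F$ using $\bar s$. Then
$\tilde F\subset\ker\xi$, and equality holds because nonzero elements of
$\ker\xi$ have valuation $0$. By induction on $n$, every chain in $E'$
has the form
\begin{equation}\label{echain}
u_n=\sum_{j\ge0}\binom nj\tilde c_j\,\bar s^{\,n-j},
\end{equation}
and $u_n\to0$ forces $c_j=0$ for large $j$. So $E'_+\subset F[[\bar s]]$.
As $E'_+$ is open, $e=1$.

Next we prove that $X_+$ is bounded. The formulas
\[
(Tu)_n=-nu_{n-1},\qquad
(c\cdot u)_n=\sum_{j\ge0}\frac{\partial^jc}{j!}\,u_{n+j}\quad(c\in F)
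\]
make the chains in any subquotient a left module for the Ore ring
$F[T;\partial]$, in which $Tc-cT=\partial c$. This ring is left
Noetherian, and taking chains is left exact. By (\ref{echain}), the
chains in a simple subquotient form either the zero module or a cyclic
module generated by $(\bar s^{\,n})_n$. Hence the chains in $X$ are
generated by finitely many of them. These tend to zero, so their terms
lie in a single lattice, and this lattice contains $X_+$.

Now $\Gamma_0=\{c\in\Gamma\mid cX_+\subset X_+\}$ is a bounded open
$\xi$-stable $F$-subspace of $\Gamma$. Apply Lemma \ref{lflat} to the
image of $\Gamma_0\cap\fn^j$ in $\fn^j/\fn^{j+1}$. The case $j=0$ shows
that $\bar s$ has a lift $s_0\in\Gamma_0$. The cases $j\ge1$ show, by
descending induction, that $\xi$ maps $\Gamma_0\cap\fn$ onto itself.
Choose $\nu\in\Gamma_0\cap\fn$ with $\xi\nu=\xi s_0+1$, and take
$s=s_0-\nu$.
\end{proof}

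The element $s$ is invertible and $s^n\to0$, so $F((s))$ embeds
continuously in $\Gamma$. Every finite $\Gamma$-module is
finite-dimensional over $F((s))$. Its $s$-adic and $t$-adic topologies
agree, since a finite-dimensional space over a complete valued field has
only one Hausdorff vector space topology.

For a Lie algebra $G$, set $X=G/Z(G)$ and $H=[G,G]$. We have a
non-degenerate bracket $X\times X\to H$ and a natural map $\pi:H\to X$.

\begin{de}
The \emph{centroid} $\Gamma(G)$ is the ring of additive operators
$\alpha$ on $X\oplus H$ which preserve both summands, commute with $\pi$,
and satisfy $\alpha[a,b]=[\alpha a,b]$ for $a,b\in X$.
\end{de}

By skew symmetry $[\alpha a,b]=[a,\alpha b]$. Therefore
\[
[\alpha\alpha'a,b]=[\alpha'a,\alpha b]=[a,\alpha'\alpha b]
=[\alpha'\alpha a,b],
\]
and $\Gamma(G)$ is commutative. It acts faithfully on $X$, and it is
normalized by derivations of $G$. If $G$ is finite-dimensional over $E$,
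then $E$ acts through $\Gamma(G)$, so $\Gamma(G)$ consists of $E$-linear
maps and is finite-dimensional over $E$.

\begin{prop}\label{ploop}
Let $L$ be a finite-dimensional Lie algebra over $\C((t))$ and set
$G=E\otimes_{\C((t))}L$. Let $\delta$ be a $\partial$-operator on $G$
which is a derivation, and suppose that $G_+$ is open.

(a) Let $\fx$ and $\fh$ be the kernels of $\delta$ on $X$ and $H$. With
$s\in\Gamma(G)$ as in Proposition \ref{pcoordinate}, we have
$X=\fx((s))$, $H=\fh((s))$ and $\delta=-d/ds$. The bracket and $\pi$ are
the $F((s))$-linear extensions of maps $\fx\times\fx\to\fh$ and
$\fh\to\fx$.

(b) If $F$ has the cardinality of $\C$, then $L$ is a loop algebra.
\end{prop}

\begin{proof}
We may assume that $L$ is not abelian. By Proposition \ref{pcoordinate},
$X_+$ is bounded and open. Then the closed span of $[X_+,X_+]$ is
bounded, open and $\delta$-stable in $H$. So (a) follows from Lemma
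\ref{lflat}.

For (b), we first replace $\tilde F$ by $F$. Below, a derivation means a
continuous operator on $X$ and on $H$ which commutes with $\pi$ and
satisfies the Leibniz rule. Let $\delta_0$ be the derivation induced by
applying $\partial$ to the coefficients in $E$. Then
$\delta_1=\delta-\delta_0$ is $F$-linear. On a residue field
$F((t^{1/m}))$ of $\Gamma(G)$, the map $[\delta_0,\cdot]$ also acts on
coefficients, so it takes $s$ to an element of positive valuation. Hence
$[\delta_1,s]=-1-[\delta_0,s]$ is invertible, and
\[
\delta_2=\delta+[\delta_1,s]^{-1}\delta_1
\]
is a derivation which is a $\partial$-operator and commutes with $s$. In
particular $[\delta_2,\tilde c]=\widetilde{\partial c}$.

For $a$ in $\fx$ or $\fh$, let $\nabla a$ be the constant term of
$\delta_2a$, and extend $\nabla$ coefficientwise to $\fx((s))$ and
$\fh((s))$. Then $\nabla$ is a derivation which commutes with $s$ and
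satisfies $[\nabla,\tilde c]=\widetilde{\partial c}$. Since
$c=\sum_j(-s)^j\widetilde{\partial^jc}/j!$, it is a $\partial$-operator.
Thus $\delta-\nabla$ is an $F$-linear derivation which preserves
$\fx[[s]]$ and $\fh[[s]]$, and $[\delta-\nabla,s]=-1$. Applying Lemma
\ref{lflat} to it, we obtain a description as in (a) in which $\fx$ and
$\fh$ are vector spaces over $F$.

Choose a complement $\fc$ of $\pi\fh$ in $\fx$. Lift $\fc((s))$ to $G$ by
an $E$-linear section of $G\to X$. Let $Z'$ be an $E$-linear complement
of $Z(G)\cap H$ in $Z(G)$. Then $G=\fc((s))\oplus\fh((s))\oplus Z'$, and
brackets depend only on images in $X$. Since $Z'\cong F^k((s))$ as a
topological $F$-space for some $k$, we get $G\cong\fa((s))$ for a Lie
algebra $\fa=\fc\oplus\fh\oplus F^k$ over $F$.

Finally, the structure constants of $L$ lie in $F_0((t))$ for a countable
subfield $F_0$ of $\C$. The algebraically closed fields $F$ and $\C$ have
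the same transcendence degree over $F_0$, so they are isomorphic over
$F_0$. Such an isomorphism carries $G$ to $L$, and it carries $\fa((s))$
to a complex loop algebra.
\end{proof}

\begin{lem}\label{lcancel}
Let $\g$ be a finite-dimensional nonabelian complex Lie algebra and let
$\hat A$ be a finite-dimensional commutative unital $\C((t))$-algebra.
Then $\g\otimes\hat A$ is a loop algebra if and only if $\hat A$ is.
\end{lem}

\begin{proof}
The ``if'' part is clear. Elements of $\Gamma(\g\otimes\hat A)$ are
$\hat A$-linear by commutativity, and they are defined by linear
equations over $\C$. So $\Gamma(\g\otimes\hat A)=\Gamma(\g)\otimes\hat A$.
If $\g\otimes\hat A\cong\fa((s))$, it follows that
$\Gamma(\g)\otimes\hat A\cong\Gamma(\fa)((s))$ as topological algebras.

Let $\fm$ be a maximal ideal of $\Gamma(\g)$. For each linear functional
$\phi$ on $\hat A$, the map $(1\otimes\phi)\circ d/ds$ restricts to a
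derivation of the finite-dimensional algebra $\Gamma(\g)$, and so it
preserves $\fm$. Hence $d/ds$ preserves the ideal $J=\fm\otimes\hat A$.
By Lemma \ref{lflat}, $J=J_0((s))$ for an ideal $J_0$ of $\Gamma(\fa)$.
Thus $\hat A\cong(\Gamma(\fa)/J_0)((s))$.
\end{proof}

\section{Vertex algebras associated with Lie algebras over $\C((t))$}

In this section, we determine when an ordinary vertex algebra can be
associated with a Lie algebra through generating functions. Throughout,
$L$ is a finite-dimensional Lie algebra over $\C((t))$ and
$\hat L=L\oplus\C\kk$ is defined by a continuous cocycle $\omega$. By
Lemma \ref{ldense}, this covers all central extensions of dense
subalgebras that have a nonzero restricted module.

\begin{de}
A \emph{realization} of $\hat L$ is a vertex algebra $V$ with an
isomorphism between the category of $V$-modules and that of restricted
$\hat L$-modules, which does not change underlying spaces or maps. A
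vector $v\in V$ is a \emph{current} if each $v_n$ acts on all modules as
an element of $\hat L$. The realization is \emph{linear} if these
elements span a dense subspace of $\hat L$.
\end{de}

Fix a realization $V$, and let $(F,\partial)$ be as in Section 3.
Consider modules on which $F$ acts by endomorphisms, with $F$-linear
homomorphisms. Let $\U_F$ be the algebra of natural $F$-linear operators
on these modules. Give it the topology in which annihilators of vectors
are a basis of neighborhoods of $0$. Multiplication is continuous in each
variable, and $v_n\to0$ as $n\to\infty$ for $v\in V$.

A natural operator preserves every submodule, in particular every cyclic
one. Consequently the $F$-subalgebra generated by $\hat L$ is dense in
$\U_F$, and so is the one generated by all the $v_n$.

\begin{lem}\label{lD}
There is a continuous derivation $D$ of the ring $\U_F$ such that
$Dc=\partial c$ for $c\in F$ and $Dv_n=-nv_{n-1}$ for $v\in V$, $n\in\Z$.
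\end{lem}

\begin{proof}
Given a module $W$, let $W^\epsilon=W\otimes\C[\epsilon]/(\epsilon^2)$.
Let $V$ act on it through the homomorphism $v\mapsto v+\epsilon\D v$, and
let $c\in F$ act as $c+\epsilon\partial c$. Multiplication by $\epsilon$
and the projection $W^\epsilon\to W$ are homomorphisms. Hence
$b\in\U_F$ acts on $W^\epsilon$ as $b+\epsilon D(b)$, for an operator
$D(b)$ on $W$ which is natural in $W$. The Leibniz rule and the stated
formulas follow. Applying the Leibniz rule to $[b,c]=0$ shows that $D(b)$
is $F$-linear. If $b$ kills $w\otimes1\in W^\epsilon$, then $D(b)w=0$, so
$D$ is continuous.
\end{proof}

\begin{de}
Let $\fa$ be a finite-dimensional complex Lie algebra. Let
$B=(B_j)_{j\ge0}$ be bilinear forms on $\fa$, almost all zero, such that
\[
[a\otimes f,b\otimes g]=[a,b]\otimes fg
+\sum_{j\ge0}\frac1{j!}B_j(a,b)\Res_s(f^{(j)}g)\,\kk
\]
defines a Lie algebra $\hat\fa_B=\fa((s))\oplus\C\kk$. We denote by
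$V(\fa,B)$ the vertex algebra $V_R$ of (V2), where
$R=\C[\D]\fa\oplus\C\vac$ and $a_jb=\delta_{j,0}[a,b]+B_j(a,b)\vac$.
\end{de}

By (V2) and Lemma \ref{ldense}, $V(\fa,B)$ is a linear realization of
$\hat\fa_B$. The usual affine vertex algebras are those for which only
$B_1$ is nonzero. The following is our main result.

\begin{thm}\label{tmain}
The Lie algebra $\hat L$ has a linear realization if and only if there is
an isomorphism of topological Lie algebras
\[
\hat L\cong\hat\fa_B\oplus\fz,\qquad\kk\mapsto\kk,
\]
with $\fz$ discrete and abelian. In this case $L$ is a loop algebra. If
moreover $Z(L)\subset[L,L]$, then every linear realization of $\hat L$ is
isomorphic to $V(\fa,B)$ for some $(\fa,B)$ with $\hat L\cong\hat\fa_B$.
\end{thm}

\begin{proof}
Given such an isomorphism, $V(\fa,B)\otimes S(\fz)$ is a linear
realization, where the symmetric algebra $S(\fz)$ has the zero
derivation. Conversely, let $V$ be a linear realization. Take $F=\C$.

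\emph{Step 1: $V$ is the enveloping algebra of its currents.}
A module induced from an open subalgebra is restricted, by continuity of
the bracket. There are arbitrarily small lattices $\Lambda$ which are
subalgebras of $\hat L$. By the P-B-W theorem, the generator of the
module induced from $\Lambda\oplus\C\kk$ has annihilator exactly
$\Lambda$ in $\hat L$. So $\hat L$ embeds topologically in $\U_\C$, and
it is closed because it is complete.

The space $R$ of currents contains $\vac$. By (\ref{ecomm}) it is a Lie
conformal algebra. Let $S_+$ be the span in $\hat L$ of the $v_n$ with
$v\in R$, $n\ge0$, and set $S_-=\{v_{-1}\mid v\in R\}$. Then $S_++S_-$ is
the span of all modes of currents. It is dense and $D$-stable, so $D$
restricts to a continuous derivation of $\hat L$, with $D\kk=0$.

Let $P$ be the annihilator of $\vac\in V$ in $\hat L$. It is an open
subalgebra containing $S_+$. Since $v_{-1}\vac=v$, we get
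\begin{equation}\label{eP}
\hat L=P\oplus S_-,\qquad P=\overline{S_+},\qquad R\cong S_-.
\end{equation}
In particular $R$ has countable dimension. Also
$V=U(\hat L)\vac=U(S_-)\vac$, so $R$ generates $V$. Let $w$ be the
generator of the module induced from $P\oplus\C\kk$. The vectors $v\in V$
with $v_nw=0$ for all $n\ge0$ form a vertex subalgebra, which contains
$R$ and so equals $V$. By (V1), $V$ is isomorphic to this induced module.
The P-B-W theorem now gives $V\cong V_R$.

\emph{Step 2: the images of the currents in $X=L/Z(L)$.}
By (\ref{eP}), Proposition \ref{ploop} applies to $L$ and $D$. So $L$ is
a loop algebra, and
\[
X=\fx((s)),\qquad H=[L,L]=\fh((s)),\qquad D=-d/ds .
\]
For $v\in R$, let $\bar v_n$ be the image of $v_n$ in $X$. As in
(\ref{echain}), there are $b_j(v)\in\fx$, almost all zero, such that
\begin{equation}\label{emodes}
\bar v_n=\sum_{j\ge0}\binom nj b_j(v)s^{n-j}
\end{equation}
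for $n\ge0$. Since $P$ is open, the elements $b_j(v)$ span $\fx$.

We claim that (\ref{emodes}) holds for all $n\in\Z$. Let $\Delta(x)$ be
the generating function of its right-hand side over $n\in\Z$. Then
$\Delta(x)$ is killed by a power of $s-x$, and
$\bar v(x)=\Delta(x)+h(x)$ with $h(x)\in X[[x]]$. For $u\in R$ and large
$N$, locality gives $\Res_y(y-x)^N[u(y),v(x)]=0$. This involves only the
$u_n$ with $n\ge0$, so for large $N$ it yields
\[
\sum_j\binom Nj(s-x)^{N-j}[b_j(u),h(x)]=0\quad\text{in }H[[x]].
\]
The element $s-x$ is invertible in $\C((s))[[x]]$. Dividing by $(s-x)^N$
gives an identity which is polynomial in $N$. Hence $[b_j(u),h(x)]=0$ for
all $j$ and $u$. So $h(x)=0$, proving the claim.

Regard $\bar R=R/\C\vac$ as a $\C[T]$-module with $T=\D$. For a
continuous linear map $\phi$ from $\hat L$ to a finite-dimensional space
$U$, the formula
\[
\phi^\sharp(v)=\sum_{n\ge0}\frac{(-T)^n}{n!}\phi(v_n)
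\]
defines a $\C[T]$-linear map $\bar R\to U[T]$. Taking for $\phi$ the
constant term of the image in $X$, we obtain
$\kappa(v)=\sum_j(-T)^jb_j(v)/j!\in\fx[T]$. By (\ref{emodes}), $P$ maps
into $\fx[[s]]$ and $S_-$ maps into $s^{-1}\fx[s^{-1}]$. By (\ref{eP})
the latter map is onto, and therefore $\kappa$ is onto. Note that
$\kappa(v)=a\in\fx$ means that $\bar v_n=as^n$ for all $n$.

\emph{Step 3: lifting to $R$.}
Let $\fc$ be a complement of $\pi\fh$ in $\fx$, and set
$\fa_0=\fc\oplus\fh$. We define a linear map $\iota:\fa_0\to R$. On $\fc$
we take any lift with $\kappa\iota(a)=a$. For $b$ in a basis of $\fh$,
write $b=\sum_k[a_k,a_k']$ with $a_k,a_k'\in\fx$. Choose currents
$v^k,w^k$ with $\kappa(v^k)=a_k$ and $\kappa(w^k)=a'_k$, and set
\begin{equation}\label{eiota}
\iota(b)=\sum_k(v^k)_0w^k.
\end{equation}
Then $\iota(b)_n\equiv bs^n$ modulo $\C\kk$. A current whose modes all
lie in $\C\kk$ is a multiple of $\vac$. So (\ref{ecomm}) gives
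\begin{equation}\label{eproduct}
u_jv\equiv\delta_{j,0}\,\iota[\kappa(u),\kappa(v)]\pmod{\C\vac}
\qquad\text{if }\kappa(u),\kappa(v)\in\fx,\ j\ge0 .
\end{equation}

The map $\kappa\iota:\fa_0\to\fx$ is onto, with kernel $\fh_0=\ker\pi$.
The space $\fh_0((s))=Z(L)\cap H$ is a $\C((t))$-subspace of $L$. Hence
its constant term map extends to a continuous map $\phi:L\to\fh_0$, and
$\phi^\sharp\iota$ is the identity on $\fh_0$. It follows that
\[
\bar R=\C[T]\iota(\fa_0)\oplus N,\qquad N=\ker\kappa\cap\ker\phi^\sharp,
\]
where the first summand is freely generated by $\fa_0$. By
(\ref{eproduct}), all products $u_jv$ with $j\ge0$ lie in
$\C[T]\iota(\fh)$ modulo $\C\vac$.

\emph{Step 4: the summand $N$.}
We use Stein's decomposition (cf.\ \cite{Fu}, Section 19). Let $N_2$ be
the common kernel of all homomorphisms $N\to\C[T]$. Every submodule of
finite rank of $N/N_2$ embeds in a finite power of $\C[T]$, so it is
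finitely generated and free. As $N$ is countably generated, $N/N_2$ is an
ascending union of saturated submodules of finite rank, each a direct
summand of the next. So $N/N_2$ is free. Thus $N=N_1\oplus N_2$ with
$N_1$ free and $\Hom(N_2,\C[T])=0$.

Let $v\in R$ represent an element of $N_2$. Then $\phi^\sharp(v)=0$ for
every continuous functional $\phi$ on $\hat L$, so $v_n=0$ for $n\ge0$.
By (\ref{ecomm}) and density, all modes of $v$ are central in $\hat L$.
Lift $N_2$ linearly to $R$, and let $\fz$ be the space of $(-1)$-modes of
the lifts.

Let $u^1,u^2,\dots\in R$ represent a basis of $N_1$. For arbitrary
$\psi_i\in\C((x))$, there is a linear map $\psi:\bar R\to\C((x))$ which
intertwines $T$ with $d/dx$, sends $u^i$ to $\psi_i$, and vanishes on
$\iota(\fa_0)$ and $N_2$. It kills all products $u_jv$ with $j\ge0$. By
Step 1 and (V2), the fields $Y(v,x)+\psi(v)$ define a $V$-module
structure $V^\psi$ on the space $V$. In this module
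\begin{equation}\label{etwist}
v_n\vac=\Res_x\bigl(x^n\psi(v)\bigr)\vac\qquad(v\in R,\ n\ge0).
\end{equation}
Suppose that the basis is infinite. Choose $n_i\ge0$ such that
$u^i_{n_i}\to0$ in $\hat L$ as $i\to\infty$, and take
$\psi_i=x^{-n_i-1}$. Then $u^i_{n_i}\vac=\vac$ for all $i$. This is
impossible, because $V^\psi$ is a restricted $\hat L$-module. So the
basis is finite.

\emph{Step 5: the isomorphism.}
Let $\fa$ be the direct sum of $\fa_0$ and the span of the $u^i$, with
$\iota(u^i)=u^i$ and $[a,b]=[\kappa\iota(a),\kappa\iota(b)]$. By
(\ref{eproduct}),
$\iota(a)_j\iota(b)=\delta_{j,0}\iota[a,b]+B_j(a,b)\vac$ for some
bilinear forms $B_j$, almost all zero. By (\ref{ecomm}), the continuous
map
\[
\Phi:\hat\fa_B\oplus\fz\to\hat L,\qquad as^n\mapsto\iota(a)_n,
\]
which is the identity on $\C\kk\oplus\fz$, preserves brackets. It maps
$s^{-1}\fa[s^{-1}]\oplus\C\kk\oplus\fz$ bijectively onto $S_-$. The image
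of $\fa[[s]]$ lies in $P$ and contains $S_+$. It is closed by linear
compactness, so it equals $P$.

Suppose that $\Phi(b+\sum_if_iu^i)=0$ with $b\in\fa_0[[s]]$ and
$f_i\in\C[[s]]$. By (\ref{etwist}), $\sum_i\Res_xf_i(x)\psi_i(x)=0$ for
all $\psi$, so every $f_i$ is zero. Projecting to $X$ gives
$b\in\fh_0[[s]]$, and then $\Phi(b)\equiv b$ modulo $\C\kk$ gives $b=0$.
So $\fa[[s]]\to P$ is a continuous bijection from a linearly compact
space, hence a homeomorphism. By (\ref{eP}), $\Phi$ is a topological
isomorphism. In particular $\hat\fa_B$ is a Lie algebra.

Finally, suppose that $Z(L)\subset[L,L]$. Then $\fa_0((s))$ already maps
onto $L$, so $N=0$. Hence $R=\C[\D]\iota(\fa)\oplus\C\vac$, and
$V\cong V(\fa,B)$ by Step 1.
\end{proof}

\begin{coro}\label{cunique}
Let $\g$ be finite-dimensional and simple.

(a) Up to isomorphism, the vertex algebra in Theorem \ref{tcurves} is the
only linear realization of $\hat\g_A$ at level $(\ell_1,\dots,\ell_r)$.
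In particular, $V_{\hat\g}(\ell/2,0)$ is the only one for $\hat\g_e$ at
level $\ell$.

(b) A twisted affine Lie algebra attached to a nontrivial diagram
automorphism of $\g$ has no linear realization, at any level.
\end{coro}

\begin{proof}
In both cases $X=H=L$. By Step 2, a linear realization gives
$L=\fa((s))$, where $s\in\Gamma(L)$ is a uniformizer in each residue
field.

(a) Here $\Gamma(L)=\hat A$. Residues do not depend on the coordinate, so
we may assume that $s=(s_1,\dots,s_r)$. Then $\fa=\bigoplus_i\fa_i$ with
$\fa_i((s_i))=\g((s_i))$. Hence $\fa_i\cong\g$, and some
$\C((s_i))$-linear automorphism of $\g((s_i))$ carries $\g$ to $\fa_i$.
It preserves the Killing form and changes $d/ds_i$ by an inner
derivation. So it changes the cocycle by a continuous coboundary, and it
lifts to $\hat L$. We may therefore assume that $\fa=\g^{\oplus r}$. Now
(\ref{eiota}) gives $\iota(b)_n=b\otimes s^n$, with no central term. Thus
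$B_1=\bigoplus_i\ell_i\la\cdot,\cdot\ra$ and the other $B_j$ vanish.

(b) Here $\Gamma(L)=\C((t))=\C((s))$, so $L$ would be split over
$\C((t))$. But $L$ is an outer form of $\g$.
\end{proof}

\section{Lie algebras associated with no vertex algebra}

In this section, we allow arbitrary realizations. Write $L^1=L$,
$L^{k+1}=[L,L^k]$ and $\gr L=\bigoplus_{k\ge1}L^k/L^{k+1}$. The proof of
the next theorem linearizes the vertex operators at a one-dimensional
module which is compatible with translation.

\begin{thm}\label{tany}
Let $L$ be a finite-dimensional Lie algebra over $\C((t))$, with the zero
cocycle. If $L$ has a realization, then $\gr L$ is a loop algebra. In
particular, if $L\cong\gr L$, then $L$ has a realization if and only if
it is a loop algebra.
\end{thm}

\begin{proof}
Let $V$ be a realization. Let $F$ be the algebraic closure of $\C((z))$,
with $\partial=d/dz$. Set $L_F=F((t))\otimes_{\C((t))}L$ and
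$G=\gr L_F$. By continuity, restricted $L$-modules with an action of $F$
are the same as restricted $L_F$-modules over $F$. So $L_F$ maps
continuously to $\U_F$. By Proposition \ref{ploop}(b), it suffices to
find a derivation $\delta$ of $G$ which is a $\partial$-operator and for
which $G_+$ is open.

The trivial $L$-module $\C$ is a $V$-module. By \cite{Li}, the map
$\lambda(v)=Y_\C(v,z)$ is a homomorphism from $V$ to the commutative
vertex algebra $(\C((z)),d/dz)$. Hence $F$ is a $V$-module with
$Y(v,x)=e^{x\partial}\lambda(v)$. This module gives a continuous
character $\chi:\U_F\to F$. We have $\chi D=\partial\chi$ on $F$ and on
all $v_n$, and therefore on $\U_F$. So $D$ preserves $I=\ker\chi$, and it
preserves the closure $I_k$ of $I^k$ for each $k$. Note that
$I_kI_l\subset I_{k+l}$.

Define a Lie homomorphism $j:L_F\to I$ by $j(a)=a-\chi(a)$. Any
restricted representation $\rho$ of $L_F$ can be twisted by $\chi$ to one
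in which $j(a)$ acts as $\rho(a)$. Under $j$, the $k$th power of the
augmentation ideal of $U(L_F)$ has dense image in $I_k$.

We claim that $j^{-1}(I_k)=L_F^k$. The inclusion $\supset$ is clear. Set
$\bar L=L_F/L_F^k$, let $\mathfrak I$ be the augmentation ideal of
$U(\bar L)$, and let $\Lambda$ be a lattice of $\bar L$ closed under the
bracket. The module $U(\bar L)/(U(\bar L)\Lambda+\mathfrak I^k)$ is
restricted, and after twisting its generator is killed by $I_k$. Choose
an $F$-basis of $\bar L$ containing bases of $\Lambda$ and of every
$\bar L^i$, ordered with $\Lambda$ last. Give a basis vector the largest
weight $i$ for which it lies in $\bar L^i$. Then $U(\bar L)\Lambda$ is
spanned by the P-B-W monomials with a factor in $\Lambda$, and
$\mathfrak I^k$ lies in the span of those of weight at least $k$. All
basis vectors have weight less than $k$, so the annihilator of the
generator in $\bar L$ is $\Lambda$. As $\Lambda$ can be arbitrarily
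small, the claim follows.

Next we identify $I/I_2$ with $G_1=L_F/L_F^2$. For an open $F$-subspace
$M$ of $G_1$, define a module
\[
W_M=Fw\oplus G_1/M,\qquad j(a)w=\bar a,\qquad j(a)(G_1/M)=0 .
\]
For $b\in I$, the vectors $bw\in G_1/M$ are compatible as $M$ varies, and
they define $\sigma(b)\in G_1$. The map $\sigma$ is continuous, it kills
$I_2$, and $\sigma j(a)=\bar a$. Let $\theta:G_1\to L_F$ be an
$F((t))$-linear section. The continuous map
$b\mapsto b-j\theta\sigma(b)$ sends the dense subspace $j(L_F)+I^2$ of
$I$ into $I_2$. Hence it sends $I$ into $I_2$, and $\sigma$ induces an
isomorphism $I/I_2\cong G_1$.

It follows that $G$ is the Lie subalgebra of $\bigoplus_kI_k/I_{k+1}$
generated by $I/I_2$. So $D$ induces a derivation $\delta$ of $G$, with
$[\delta,c]=\partial c$ for $c\in F$. On $G_1$ it is $\sigma Dj\theta$,
which is continuous. Fix a basis $g_1,\dots,g_m$ of $G_k$ over $F((t))$.
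Every element of $G_{k+1}$ can be written as $\sum_i[a_i,g_i]$, with
$a_i\in G_1$ depending $F((t))$-linearly on it. By the Leibniz rule,
$\delta$ is then continuous on $G_{k+1}$.

For $v\in V$ and $n\ge0$ we have $v_n\in I$, and $(\sigma(v_n))_{n\ge0}$
is a chain. Let $\Lambda$ be a lattice of $L$ which kills $\vac\in V$.
Suppose that an open $F$-subspace $M$ of $G_1$ contains the terms of all
these chains. By (V1) there is a homomorphism $V\to W_M$ sending $\vac$
to $w$. So $\Lambda$ kills $w$, and $M$ contains the image of $\Lambda$.
A closed $F$-subspace is the intersection of the open ones containing it.
Therefore $G_+$ contains the closed $F$-span of the image of $\Lambda$,
which is a lattice of $G_1$.

If $(a_n)$ and $(b_n)$ are chains, then for each $k\ge0$ so is
\[
c^{(k)}_n=\sum_{i=0}^k(-1)^i\binom ki[a_{k-i},b_{n+i}],
\]
and $[a_m,b_n]=\sum_k\binom mkc^{(k)}_{m+n-k}$. So $G_+$ is a subalgebra.
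Since $G_1$ generates $G$, we conclude that $G_+$ is open. This proves
the first assertion. The second follows because $V(\fa,0)$ realizes
$\fa((s))$.
\end{proof}

\begin{coro}\label{ccurrent}
Let $\g$ be a finite-dimensional nonabelian complex Lie algebra and let
$\hat A$ be a finite-dimensional commutative unital $\C((t))$-algebra.
Then $\g\otimes\hat A$, with the zero cocycle, has a linear realization
if and only if $\hat A$ is a loop algebra. If $\g^2\ne\g^3$, the same
condition is necessary and sufficient for it to have any realization.
\end{coro}

\begin{proof}
Combine Lemma \ref{lcancel} with Theorems \ref{tmain} and \ref{tany}. For
the second assertion, note that
$\gr(\g\otimes\hat A)=(\gr\g)\otimes\hat A$, and that $\gr\g$ is
nonabelian when $\g^2\ne\g^3$.
\end{proof}

\begin{example}
Let $A=\C[t,t^{-1},u,v]/(uv,\,u^2-tv^2)$, which is free over
$\C[t,t^{-1}]$ with basis $1,u,v,v^2$. Its completion $\hat A$ is local,
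and the maximal ideal $\fn$ satisfies $\dim\fn/\fn^2=2$, $\dim\fn^2=1$
and $\fn^3=0$. We have
\[
(fu+gv)^2=(tf^2+g^2)v^2\ne0\qquad\text{for }(f,g)\in\C((t))^2\setminus\{0\}.
\]
So no element of $\fn\setminus\fn^2$ has square zero. A loop algebra with
these dimensions has such an element, since every complex binary
quadratic form has a nontrivial zero. Thus $\hat A$ is not a loop
algebra.

Take $\g=\C^3\oplus\bigwedge^2\C^3$ with $[a,b]=a\wedge b$ for
$a,b\in\C^3$ and with $\bigwedge^2\C^3$ central. The determinant gives
$\g$ a non-degenerate symmetric invariant form, as required in \cite{LS}.
By Corollary \ref{ccurrent}, no vertex algebra realizes $\g\otimes A$ at
level zero.
\end{example}

We end by showing that the word ``linear'' is needed in Theorem
\ref{tmain}.

\begin{example}\label{enonlinear}
Write $K=\C((t))$. Let $L=\fsl_2(K)\ltimes(K^2\oplus K^2)$, with abelian
radical. Let $\omega$ vanish when either argument lies in $\fsl_2(K)$,
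and set
\[
\omega\bigl((a,b),(a',b')\bigr)=\Res_t\bigl(\det(a,a')+t\det(b,b')\bigr).
\]

Multiplying the second coordinate of $b$ by $t$ identifies the Heisenberg
algebra $\mathcal H=K^2\oplus K^2\oplus\C\kk$ with that of two
$\beta\gamma$ systems. In each system the quadratic currents give an
action of $\widehat{\fsl}_2$ of level $-1/2$, which induces the standard
action on $K^2$ (see \cite{FF}). Twist the second action by the
automorphism induced by $\mathrm{diag}(1,t)$. The sum is then a natural
action $J$ of level $-1$ on restricted $\mathcal H$-modules, and it
induces the given action of $\fsl_2(K)$ on $\mathcal H$. If $\rho$ is a
restricted representation of $\hat L$, then $\rho-J$ is a restricted
action of $\widehat{\fsl}_2$ of level $1$ commuting with $\mathcal H$.
This construction is reversible. So the tensor product of
$V_{\widehat{\fsl}_2}(1,0)$ with two $\beta\gamma$ vertex algebras
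realizes $\hat L$.

Suppose that there is a linear realization. Here $X=H=L$ and
$\Gamma(L)=K$. By Step 2 of the proof of Theorem \ref{tmain},
$L=\fa((s))$ with $\C((s))=K$, and $d/ds$ lifts to a derivation of
$\hat L$ killing $\kk$. The radical of $\fa$ is $\C^2\otimes\C^2$, with
$\fsl_2$ acting on the first factor. On the radical of $L$ we have
$\omega=\Res_s\mu(\cdot,\cdot)$ for an invariant skew $K$-bilinear form
$\mu$. Invariance under $d/ds$ makes $\mu$ complex-valued on the radical
of $\fa$. So $\mu=\det\otimes q$ for a complex binary quadratic form $q$.
A nontrivial zero of $q$ gives a two-dimensional $K$-submodule of the
radical on which $\omega$ vanishes. But every such submodule is
$\{(fa,ga)\mid a\in K^2\}$ with $(f,g)\ne0$, and on it $\omega$ is
$\Res_t(f^2+tg^2)\det$, which is nonzero. Hence $\hat L$ has a
realization but no linear one.
\end{example}

\begin{thebibliography}{CLTW}

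\bibitem[Bl]{Bl} R. Block, Determination of the differentiably simple
rings with a minimal ideal, {\em Ann. of Math.} {\bf 90} (1969), 433--459.

\bibitem[Br]{Br} M. Bremner, Universal central extensions of elliptic
affine Lie algebras, {\em J. Math. Phys.} {\bf 35} (1994), 6685--6692.

\bibitem[BCF]{BCF} A. Bueno, B. Cox and V. Futorny, Free field
realizations of the elliptic affine Lie algebra
$\fsl(2,R)\oplus(\Omega_R/dR)$, {\em J. Geom. Phys.} {\bf 59} (2009),
1258--1270.

\bibitem[CLTW]{CLTW} F. Chen, X. Liao, S. Tan and Q. Wang, A unified
construction of vertex algebras from infinite-dimensional Lie algebras,
arXiv:2203.16744.

\bibitem[DK]{DK} A. D'Andrea and V. Kac, Structure theory of finite
conformal algebras, {\em Selecta Math.} {\bf 4} (1998), 377--418.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Vertex Lie algebras,
vertex Poisson algebras and vertex algebras, arXiv:math/0102127.

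\bibitem[FF]{FF} A. Feingold and I. Frenkel, Classical affine algebras,
{\em Adv. Math.} {\bf 56} (1985), 117--172.

\bibitem[FB]{FB} E. Frenkel and D. Ben-Zvi, {\em Vertex Algebras and
Algebraic Curves}, 2nd ed., Amer. Math. Soc., 2004.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras
associated to representations of affine and Virasoro algebras, {\em Duke
Math. J.} {\bf 66} (1992), 123--168.

\bibitem[Fu]{Fu} L. Fuchs, {\em Infinite Abelian Groups}, Vol. I,
Academic Press, 1970.

\bibitem[K]{K} V. Kac, {\em Vertex Algebras for Beginners}, 2nd ed.,
Amer. Math. Soc., 1998.

\bibitem[Kas]{Kas} C. Kassel, K\"ahler differentials and coverings of
complex simple Lie algebras extended over a commutative algebra, {\em J.
Pure Appl. Algebra} {\bf 34} (1984), 265--275.

\bibitem[KN]{KN} I. Krichever and S. Novikov, Algebras of Virasoro type,
Riemann surfaces and structures of the theory of solitons, {\em Funct.
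Anal. Appl.} {\bf 21} (1987), 126--142.

\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex
Operator Algebras and Their Representations}, Birkh\"auser, 2004.

\bibitem[Li]{Li} H. Li, Local systems of vertex operators, vertex
superalgebras and modules, {\em J. Pure Appl. Algebra} {\bf 109} (1996),
143--195.

\bibitem[LS]{LS} H. Li and J. Sun, Vertex algebras associated with
elliptic affine Lie algebras, arXiv:0912.1052.

\bibitem[MGP]{MGP} R. Mader, T. Gannon and A. Pianzola, Descent theory
for vertex algebras, arXiv:2511.02251.

\bibitem[My]{My} A. Myasnikov, Definable invariants of bilinear mappings,
{\em Siberian Math. J.} {\bf 31} (1990), 89--99.

\bibitem[P]{P} M. Primc, Vertex algebras generated by Lie algebras,
{\em J. Pure Appl. Algebra} {\bf 135} (1999), 253--293.

\bibitem[Sc]{Sc} M. Schlichenmaier, Higher genus affine algebras of
Krichever-Novikov type, arXiv:math/0210360.

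\end{thebibliography}

\end{document}
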